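\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Sal}{\mathcal{S}}
\newcommand{\wS}{\widetilde{\mathcal{S}}}
\newcommand{\rx}{\mathcal{R}_X}
\newcommand{\mx}{\mathcal{M}_X}
\newcommand{\clos}{\operatorname{clos}}
\newcommand{\sgn}{\operatorname{sgn}}
\newenvironment{pf}{\par\noindent\textbf{Proof.} }{\hfill$\square$\par\bigskip}

\newtheorem{df}{Definition}[section]
\newtheorem{teo}{Theorem}
\newtheorem{prop}[df]{Proposition}
\newtheorem{lem}[df]{Lemma}
\newtheorem{rmk}[df]{Remark}

\title{A straight-line retraction onto the toric Salvetti complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Removing the kernels of finitely many characters from a complex torus leaves the complement of a toric arrangement. Moci and Settepanella proved that, for a thick arrangement, this space has the homotopy type of a CW-complex whose cells are the pairs formed by a chamber and one of its facets. We give a short proof from first principles, by writing down a strong deformation retraction in which every point moves along a segment. The formula involves no choices, so it commutes with the symmetries of the arrangement. It also applies to essential arrangements which are not thick.
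\end{abstract}

\section*{Introduction}

The kernels of a finite set $X$ of characters of $T=(\C^*)^n$ form a \emph{toric arrangement}. The cohomology of its complement $\rx$ was studied in \cite{DP}, and a combinatorial model for its homotopy type was given by Moci and Settepanella \cite{MS}. When the arrangement is \emph{thick}, their model is a regular CW-complex with one cell for each pair $[\mathsf C\prec\mathsf F]$, where $\mathsf C$ is a chamber of the real toric arrangement and $\mathsf F$ is a facet in its closure. The non-thick case was described by d'Antonio and Delucchi \cite{dAD}.

Both papers pass to the universal cover of $T$. There they rely on Salvetti's theorem \cite{Sa} for a periodic hyperplane arrangement, and on the possibility of making his retraction invariant under translations. This is where the difficulty lies. Other proofs of Salvetti's theorem are known. Bj\"orner and Ziegler \cite{BZ} study the complement of a subcomplex in a cell decomposition of a sphere. Paris \cite{Pa1} applies the nerve theorem, and in \cite{Pa2} an equivariant version of it; Deshpande \cite{De} uses a nerve argument for arrangements of submanifolds. Dorpalen-Barry, Dugger and Proudfoot \cite{DDP} combine a non-Hausdorff model of the complement with theorems of Segal and Whitehead.

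\bigskip

In this paper we replace these arguments by a formula. To a point $x+iy$ of the lifted complement we assign one weight for each cell. The weights are obtained from the barycentric coordinates of $x$, by cutting them down as much as $y$ requires. The weighted mean of the centers of the cells is then a retraction onto the Salvetti complex, and the segment from a point to its image misses the arrangement. The verification consists of Lemmas \ref{chain} and \ref{recover}, which show at the same time that the complex is embedded. We use only convexity and barycentric subdivision: neither Salvetti's theorem nor any general criterion for homotopy equivalence is needed.

The complex, its centers $z_a$ and its cell structure are due to Salvetti \cite{Sa}. The convex sets $M_a$ below are strata of the kind considered in \cite{BZ}, and mapping a space to a complex by normalized weights is the familiar device behind the nerve theorem. Thickness and the passage to the quotient come from \cite{MS}. Our contribution is the recursion (\ref{weights}) and the resulting proof, which we have not found in the literature.

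Section 1 contains the whole proof, ending with the theorem of Moci and Settepanella (Theorem \ref{main}). In Section 2 we apply the equivariance of the formula to Weyl groups, and in Section 3 we compute it in dimension one.

\section{The CW-complex}

\subsection{Main definitions}

Let $X$ be a finite set of nontrivial characters of $T$, let $\mathcal T_X$ be the family of their kernels, and put
$$\rx:=T\setminus\bigcup_{\chi\in X}\ker\chi .$$
Let $p:\C^n\to T$ be the covering $p(z)=(e^{2\pi iz_1},\dots,e^{2\pi iz_n})$, with group of translations $\Lambda=\Z^n$. We have $\chi\circ p=e^{2\pi i\ell_\chi}$ for an integral linear form $\ell_\chi$. The hyperplanes $\{\ell_\chi=m\}$ of $\R^n$, with $\chi\in X$ and $m\in\Z$, form a locally finite, $\Lambda$-invariant arrangement $\A$. For $H\in\A$, let $\ell_H$ be a nonzero linear form which is constant on $H$; it is unique up to a scalar, which will play no role. Then
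\begin{equation}\label{compl}
\mx:=p^{-1}(\rx)=\{x+iy \mid \ell_H(y)\neq0 \text{ for all } H\in\A \text{ containing } x\}.
\end{equation}

Two points of $\R^n$ belong to the same \emph{facet} if, for every $H\in\A$, they are both on $H$ or both strictly on the same side of it. The open facets are the \emph{chambers}. As in \cite{MS}, we write $F\prec G$ when $G\subseteq\clos(F)$, allowing $F=G$.

\begin{df}
The arrangement $\mathcal T_X$ is \emph{essential} if the forms $\ell_\chi$ span the dual of $\R^n$. It is \emph{thick} if, for each chamber $C$, the restriction of $p$ to $\clos(C)$ is injective.
\end{df}

Thick arrangements are essential. Indeed, if the $\ell_\chi$ do not span, they all vanish on some nonzero $\lambda\in\Lambda$, and a chamber containing $x$ also contains $x+\lambda$. From now on we assume that $\mathcal T_X$ is essential. Then every facet $F$ is the relative interior of a polytope, and we denote by $b_F\in F$ the mean of the vertices of this polytope. We recall two elementary facts.

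\begin{itemize}
\item[(B)] \emph{Barycentric subdivision.} Every $x\in\R^n$ is in a unique way a convex combination, with positive coefficients, of points $b_{F_0},\dots,b_{F_m}$, where $F_0\prec\dots\prec F_m$ are distinct facets. Moreover $x\in F_0$. Let $t_F(x)$ be the coefficient of $b_F$, which is zero if $F$ does not occur. The functions $t_F$ are continuous, and all but finitely many of them vanish on any given bounded set.

\item[(L)] \emph{Local structure.} Let $\A_F$ be the set of hyperplanes containing $F$, and let $\A_F^0:=\{\ker\ell_H\mid H\in\A_F\}$. Near $b_F$ the arrangements $\A$ and $\A_F$ coincide. Hence $G\mapsto\R_{>0}(G-b_F)$ is an isomorphism from the poset of facets $G\prec F$ to the poset of facets of $\A_F^0$, and it takes chambers to chambers.
\end{itemize}

\subsection{Salvetti complex for affine arrangements}

Let $\PP$ be the set of \emph{pairs} $a=[C\prec F]$, with $C$ a chamber and $F$ a facet in its closure. We set $\dim a:=\operatorname{codim}F$. Salvetti's boundary relation is
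$$[C\prec F]\le[D\prec G]\iff F\prec G \text{ and no } H\in\A_F \text{ separates } C \text{ from } D.$$
To $a=[C\prec F]$ we attach a vector, a point and an open convex cone:
$$v_a:=b_C-b_F,\qquad z_a:=b_F+iv_a,$$
$$K_a:=\Big\{y\in\R^n \;\Big|\; \frac{\ell_H(y)}{\ell_H(v_a)}>0\text{ for all }H\in\A_F\Big\}.$$
The denominators are nonzero because $H$ contains $b_F$ but not $b_C$. Thus $K_a$ is the chamber of $\A_F^0$ containing $v_a$. By (L), the pairs with a given facet $F$ yield each chamber of $\A_F^0$ exactly once. So, by (\ref{compl}), the \emph{convex} sets
$$M_a:=F+iK_a\qquad(a=[C\prec F]\in\PP)$$
form a partition of $\mx$.

\begin{lem}\label{order}
Let $a=[C\prec F]$ and $c=[D\prec G]$, with $F\prec G$. Then
$$a\le c\iff K_c\subseteq K_a\iff K_c\cap\clos(K_a)\neq\emptyset.$$
\end{lem}

\begin{pf}
A hyperplane $H\in\A_F$ contains both $b_F$ and $b_G$. So it separates $C$ from $D$ exactly when $\ell_H(v_a)$ and $\ell_H(v_c)$ have opposite signs. On all of $K_c$, the form $\ell_H$ has the sign of $\ell_H(v_c)$. Therefore $K_c\subseteq K_a$ if no $H\in\A_F$ separates $C$ from $D$, and otherwise $K_c$ misses $\clos(K_a)$.
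\end{pf}

In particular $\le$ is a partial order, and distinct members of a chain have distinct facets. The \emph{Salvetti complex} of $\A$ is the set
$$\wS:=\bigcup_{a_0<\dots<a_m}\operatorname{conv}\{z_{a_0},\dots,z_{a_m}\}\subset\C^n .$$

\subsection{The retraction}

Let $z=x+iy\in\mx$. We define \emph{weights} $w_a=w_a(z)$ by induction on $k=\dim a$. For $a=[C\prec F]$ of dimension $k$, put
\begin{equation}\label{weights}
\begin{split}
y_k&:=y-\sum_{\dim c<k}w_c\,v_c,\\
w_a&:=\max\Big\{0,\ \min\Big\{t_F(x),\ \min_{H\in\A_F}\frac{\ell_H(y_k)}{\ell_H(v_a)}\Big\}\Big\}.
\end{split}
\end{equation}
For $k=0$ the set $\A_F$ is empty, and this means $w_a=t_F(x)$. In words, we subtract from the remainder $y_k$ as much of $v_a$ as we can without leaving $\clos(K_a)$, up to the amount $t_F(x)$.

Since $0\le w_a\le t_F(x)$, the sums are locally finite, and by induction every $w_a$ is continuous in $z$. The definition gives at once
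\begin{align}
w_a>0&\iff t_F(x)>0\ \text{ and }\ y_k\in K_a,\label{pos}\\
w_a>0&\;\Longrightarrow\; y_k-w_av_a\in\clos(K_a).\label{rem}
\end{align}

\begin{lem}\label{chain}
If $z\in M_a$, the pairs of positive weight form a chain whose least element is $a$.
\end{lem}

\begin{pf}
Let $F_0\prec\dots\prec F_m$ be the facets with $t_F(x)>0$. Their codimensions increase strictly, and the cones of the pairs with a given facet are disjoint. So by (\ref{pos}) at most one pair of each dimension has positive weight.

The facet of $a$ contains $x$, hence it is $F_0$. All weights in dimension less than $\dim a$ therefore vanish. Thus $y_{\dim a}=y\in K_a$, and $w_a>0$.

Now list the pairs of positive weight by increasing dimension, and let $c,d$ be consecutive. The vector $y_{\dim d}=y_{\dim c}-w_cv_c$ lies in $K_d$ by (\ref{pos}), and in $\clos(K_c)$ by (\ref{rem}). Lemma \ref{order} gives $c<d$.
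\end{pf}

\begin{lem}\label{recover}
Let $z=\sum_js_jz_{a_j}$, where $a_0<\dots<a_m$, $s_j>0$ and $\sum_js_j=1$. Then $z\in M_{a_0}$. Moreover $w_{a_j}(z)=s_j$ for all $j$, and the other weights vanish.
\end{lem}

\begin{pf}
Let $F_j$ be the facet of $a_j$. We have $x=\sum_js_jb_{F_j}$, so by (B) $x\in F_0$, $t_{F_j}(x)=s_j$, and the other $t_F(x)$ vanish. By Lemma \ref{order}, $v_{a_l}\in K_{a_j}$ whenever $l\ge j$. In particular $y=\sum_ls_lv_{a_l}\in K_{a_0}$, so $z\in M_{a_0}$.

Assume that the weights are as stated in dimensions less than $k$. If no $a_j$ has dimension $k$, then $t_F(x)=0$ for all $F$ of codimension $k$, and the weights in dimension $k$ vanish. If $k=\dim a_j$, then $y_k=\sum_{l\ge j}s_lv_{a_l}$, whence
$$\frac{\ell_H(y_k)}{\ell_H(v_{a_j})}\ \ge\ s_j=t_{F_j}(x)\qquad\text{for all }H\in\A_{F_j}.$$
So $w_{a_j}=s_j$, and by Lemma \ref{chain} the other weights in dimension $k$ vanish.
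\end{pf}

\begin{prop}\label{retr}
The formulas
$$r(z):=\frac{\sum_aw_a(z)\,z_a}{\sum_aw_a(z)},\qquad h(z,s):=(1-s)z+s\,r(z)\quad(0\le s\le1)$$
define a strong deformation retraction of $\mx$ onto $\wS$. It commutes with the complexification of every affine automorphism of $\R^n$ which preserves $\A$.
\end{prop}

\begin{pf}
Let $z\in M_a$. By Lemma \ref{chain} the denominator is positive and $r(z)\in\wS$. By Lemma \ref{recover}, applied to that same chain, $r(z)\in M_a$. Since $M_a$ is convex, $h(z,s)\in M_a\subseteq\mx$. The map $h$ is continuous because the weights are. Lemma \ref{recover} also says that $\wS\subseteq\mx$ and that $r$, hence $h$, fixes every point of $\wS$.

Let $g$ be an affine automorphism preserving $\A$, with linear part $L$, so that $g(x+iy)=g(x)+iLy$. Then $b_{gF}=gb_F$, $t_{gF}(gx)=t_F(x)$, $v_{ga}=Lv_a$, and $\ell_{gH}\circ L$ is a multiple of $\ell_H$. Hence $z_{ga}=gz_a$ and, by induction in (\ref{weights}), $w_{ga}(gz)=w_a(z)$. So $h(gz,s)=g\,h(z,s)$.
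\end{pf}

It remains to group the simplices of $\wS$ into cells. For $c\in\PP$, let $e_c$ be the union of the simplices given by the chains in $\PP_{\le c}$.

\begin{lem}\label{cells}
The sets $e_c$ are the closed cells of a regular CW-structure on $\wS$. The cell $e_c$ has dimension $\dim c$, and its boundary is $\bigcup_{a<c}e_a$.
\end{lem}

\begin{pf}
The order complex $|\PP|$ is locally finite, and $a\mapsto z_a$ extends affinely to a map from $|\PP|$ onto $\wS$. By Lemma \ref{recover} the weights provide a continuous inverse, so we may identify the two spaces.

Let $c=[D\prec G]$ have dimension $k$. For each $F\prec G$, the cone $K_c$ lies in exactly one chamber of $\A_F^0$, so exactly one pair $a\le c$ has facet $F$. If $a,a'\le c$ have facets $F\prec F'$, then $K_a$ and $K_{a'}$ both contain $K_c$, and $a\le a'$ by Lemma \ref{order}. Thus $\PP_{<c}$ is isomorphic to the poset of facets $F\prec G$ with $F\ne G$.

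By (L), these facets correspond to the convex cells into which $\A_G^0$ cuts the unit sphere of the $k$-dimensional subspace orthogonal to $G$. So $|\PP_{<c}|$ is the barycentric subdivision of a $(k-1)$-sphere (empty if $k=0$), and the cone $e_c$ over it is a $k$-ball with the stated boundary. The interior of $e_c$ is the union of the open simplices whose greatest vertex is $c$, and these interiors partition $\wS$.
\end{pf}

\subsection{Salvetti complex for toric arrangements}

Let $\Sal:=p(\wS)\subseteq\rx$.

\begin{teo}\label{ess}
If $\mathcal T_X$ is essential, then $\Sal$ is a strong deformation retract of $\rx$. It is a finite CW-complex whose closed cells $p(e_a)$ are indexed by the orbits of $\Lambda$ on $\PP$.
\end{teo}

\begin{pf}
The homotopy $h$ commutes with $\Lambda$, and $p\times\mathrm{id}:\mx\times[0,1]\to\rx\times[0,1]$ is an open surjection. So $h$ descends to a strong deformation retraction of $\rx$ onto $\Sal$.

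A nonzero translation preserves no bounded set, so $\Lambda$ permutes the cells of $\wS$ freely, with finitely many orbits. Hence $p$ is injective on each open cell, and open cells in different orbits have disjoint images. The restrictions of $p$ to the balls $e_a$, one from each orbit, are then the characteristic maps of a CW-structure on $\Sal$.
\end{pf}

Since $\Lambda$ permutes the facets of $\A$, their images under $p$ are equal or disjoint. These images partition the compact torus $p(\R^n)$, and they are the \emph{facets} of the real toric arrangement; the open ones are its \emph{chambers}. A \emph{toric pair} $[\mathsf C\prec\mathsf F]$ consists of a toric chamber $\mathsf C$ and a toric facet $\mathsf F\subseteq\clos(\mathsf C)$. Each $a=[C\prec F]\in\PP$ gives a toric pair $p(a):=[p(C)\prec p(F)]$.

\begin{teo}[Moci--Settepanella]\label{main}
If $\mathcal T_X$ is thick, then $\rx$ is homotopy equivalent to a regular CW-complex with one $k$-cell for each toric pair $[\mathsf C\prec\mathsf F]$ with $\operatorname{codim}\mathsf F=k$. A cell lies in the boundary of another if and only if the two pairs can be written as $p(a)$ and $p(c)$ with $a<c$. More precisely, $\Sal$ is such a complex, and it is a strong deformation retract of $\rx$.
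\end{teo}

\begin{pf}
We apply Theorem \ref{ess}. Every facet lies in the closure of a chamber, so thickness implies:
\begin{itemize}
\item[$(*)$] if $\lambda\in\Lambda$, and the facets $G$ and $G+\lambda$ lie in the closure of one facet, then $\lambda=0$.
\end{itemize}

We first show that $a\mapsto p(a)$ is a bijection from $\PP/\Lambda$ to the set of toric pairs. Given $[\mathsf C\prec\mathsf F]$, write $\mathsf C=p(C)$. By compactness $\clos(\mathsf C)=p(\clos(C))$. So some facet $F\subseteq\clos(C)$ has an image which meets $\mathsf F$, and therefore equals it. This proves surjectivity. If $p(a)=p(a')$, then after a translation $a=[C\prec F]$ and $a'=[C\prec F+\lambda]$, and $\lambda=0$ by $(*)$. This proves injectivity. The boundary relation now follows from Lemma \ref{cells}.

For regularity we must see that $p$ is injective on $e_c$, for each $c=[D\prec G]$. Suppose that $z$ and $z+\lambda$ belong to $e_c$, and let $F$ be the facet containing the real part of $z$. By Lemma \ref{recover}, $F\prec G$ and $F+\lambda\prec G$. Thus $G$ and $G-\lambda$ lie in $\clos(F)$, and $\lambda=0$ by $(*)$.
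\end{pf}

\begin{rmk}
In \cite{MS} the lifts $a<c$ are taken in a finite subcomplex, which contains every cell $[D\prec G']$ whose vertex $G'$ lies in a fixed fundamental domain. This gives the same boundary relation. Indeed, if $c=[D\prec G]$ and $G'$ is a vertex of $\clos(G)$, then $a<c\le[D\prec G']$, and we can translate $G'$ into the fundamental domain. So $\Sal$ is the complex $\overline{\Sal}$ of \cite[Theorem 1]{MS}.
\end{rmk}

\begin{rmk}
If the $\ell_\chi$ span a space of dimension $d<n$, then in a suitable basis of $\Lambda$ they depend only on the first $d$ coordinates. Hence $\rx$ is the product of $(\C^*)^{n-d}$ with the complement of an essential arrangement, and Theorem \ref{ess} gives a model for every toric arrangement.
\end{rmk}

\section{Weyl toric arrangements}

Let $\Phi$ be an irreducible root system with Weyl group $W$. Take for $\Lambda$ its coroot lattice and for the $\ell_\chi$ its positive roots. Then $\A$ is the reflection arrangement of the affine Weyl group $\widetilde W=\Lambda\rtimes W$, whose set of simple reflections we denote by $S$.

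We use the following facts from \cite[Ch.~V, \S3 and Ch.~VI, \S2]{Bou}. The group $\widetilde W$ acts simply transitively on the chambers. A closed chamber meets each orbit exactly once. The facets in the closure of the base chamber correspond to the proper subsets $\Gamma\subset S$, with codimension $|\Gamma|$. We obtain the model of \cite[Section 2]{MS}, together with an equivariant retraction.

\begin{prop}
The complement $\rx$ admits a $W$-equivariant strong deformation retraction onto a regular CW-complex with one cell of dimension $|\Gamma|$ for each $(w,\Gamma)$, where $w\in W$ and $\Gamma\subsetneq S$.
\end{prop}

\begin{pf}
Two distinct points of a closed chamber cannot differ by an element of $\Lambda\subset\widetilde W$, so the arrangement is thick. The set $\PP$ is identified with $\widetilde W\times\{\Gamma\subsetneq S\}$, and hence $\PP/\Lambda$ with $W\times\{\Gamma\subsetneq S\}$. Now apply Theorem \ref{main}. By Proposition \ref{retr} the homotopy $h$ commutes with $\widetilde W$, so the induced homotopy commutes with $W$.
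\end{pf}

\section{An example}

Let $n=1$ and let $X$ consist of the identity character, so that $\A=\Z$ and $\mx=\C\setminus\Z$. The points $z_a$ are $m+\frac12$ and $m\pm\frac i2$, with $m\in\Z$. Thus $\wS$ is a row of squares $|x-m|+|y|=\frac12$, joined at their corners.

Suppose that $|x|\le\frac12$. Only two weights can be positive: $2|x|$ at the point $\frac12\sgn(x)$, and $\min\{1-2|x|,\,2|y|\}$ at the point $\frac i2\sgn(y)$. Therefore
$$r(x+iy)=\begin{cases}\dfrac{x+iy}{2(|x|+|y|)}&\text{if }|x|+|y|\le\frac12,\\[3mm]
x+i\sgn(y)\big(\tfrac12-|x|\big)&\text{if }|x|+|y|\ge\frac12 .\end{cases}$$
The retraction is radial inside the squares and vertical outside them. The quotient $\Sal$ is a wedge of two circles, as expected for $\rx=\C\setminus\{0,1\}$. This arrangement is not thick, and $\Sal$ is not regular. For the character $t\mapsto t^2$ the same picture is scaled by $\frac12$. The arrangement is then thick, and $\Sal$ is a regular complex with two vertices and four edges.

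\end{document}
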